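\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\mci}{mci}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\TL}{TL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Sharp bounds under a restriction on centralizers]{Sharp bounds under a restriction\\ on centralizers in finite groups}
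\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a non-abelian finite group, and let $m$ be the largest value of $|C_G(g):\langle g\rangle|$ for $g\in G\smallsetminus Z(G)$.
We prove that $|G|\le m^4$, unless $G$ is a semidirect product of a normal subgroup of prime order with an abelian group, or one of $36$ groups which we list.
The bound is attained for every prime $m$.
If $G$ is insoluble then $|G|\le 3m(3m+1)(3m+2)$, and we determine the infinitely many groups for which equality holds.
These results give a sharp form of a theorem of Fern\'andez-Alcober, Legarreta, Tortora and Tota, and answer a question of theirs.
\end{abstract}

\maketitle

\section{Introduction}

The centralizer of a group element $g$ always contains $\langle g\rangle$, and one expects a group to be small if the centralizers of its non-central elements contain little else.
Fern\'andez-Alcober, Legarreta, Tortora and Tota \cite{FLTT} measured this by the \emph{maximum centralizer index\/} of a non-abelian finite group $G$,
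\[
\mci(G)=\max\{\,|C_G(g):\langle g\rangle| \mid g\in G\smallsetminus Z(G)\,\}.
\]
Put $m=\mci(G)$.
For a $p$-group with $m=p^k$ they obtained the sharp bound $|G|\le p^{2k+2}$, with $Q_8$ as the only exception, and they deduced that $|G|\le 8m^5$ for nilpotent groups.
For an arbitrary $G$ they proved that $|G|\le E\,f(m)$, where $E$ is a product of at most four prime divisors of $|G|$.
The function $f$ comes from estimating the Sylow subgroups one at a time, which leads to exponential growth.
They asked whether three primes are enough, and related the question, through the groups $E_8(q)$, to prime values of cyclotomic polynomials.
Their later papers \cite{FLTT2,FLTT3} treat variants of the condition for finite $p$-groups and for locally finite groups.

The goal of this paper is to find the optimal bound for all finite groups.
One family has to be set aside.
We say that $G$ is of \emph{affine type\/} for the prime $p$ if $G=P\rtimes K$, where $|P|=p$ and $K$ is an abelian $p'$-group acting non-trivially on $P$.
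For these groups $\mci(G)$ depends only on $K$ and $C_K(P)$, and $p$ can be arbitrarily large (Example \ref{affine}).
Our main result shows that every other group, with finitely many exceptions, obeys the bound that holds for $p$-groups.

\begin{thmA}
Let $G$ be a non-abelian finite group with $\mci(G)=m$.
Then
\[
|G|\le m^4,
\]
unless $G$ is of affine type for a prime $p>m$, or $G$ is one of the $36$ groups in Table \ref{table}, all of which violate the bound.
For a given $m$, the value $m^4$ is attained if and only if $m$ is a prime.
\end{thmA}

\begin{table}[ht]
\begin{tabular}{lcc}
\hline
$G$ & $\mci(G)$ & $|G|$\\
\hline
$Q_8$ & $1$ & $8$\\
$\SL_2(3)$ & $2$ & $24$\\
$\GL_2(3)$, $\TL_2(3)$ & $2$ & $48$\\
$U$ & $4$ & $320$\\
\hline
$A_5$ & $2$ & $60$\\
$A_6$ & $4$ & $360$\\
$\PSL_2(8)$ & $4$ & $504$\\
$6.A_6$ & $6$ & $2160$\\
$\SL_2(7)\times C_2$, $\TL_2(7)$ & $4$ & $672$\\
$\TL_2(9)$ & $6$ & $1440$\\
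$\SL_2(13)\times C_2$, $\TL_2(13)$ & $8$ & $4368$\\
$\SL_2(25)$ & $10$ & $15600$\\
$\SL_2(q)$, $q=49$ or a prime in $[5,79]$ & nearest integer to $q/3$ & $q^3-q$\\
\hline
\end{tabular}
\medskip
\caption{The exceptions in Theorem A.}
\label{table}
\end{table}

In the table, $6.A_6$ is the Schur cover of $A_6$.
For odd $q$, we write $\TL_2(q)$ for the normalizer of $\SL_2(q)$ in $\SL_2(q^2)$; it is the unique double cover of $\PGL_2(q)$ with only one involution.
Finally, $U=R\rtimes C_5$ is the subgroup of index $3$ in a Borel subgroup of $\PSU_3(4)$.
Explicitly,
\[
R=\{(a,b)\in\F_{16}^2\mid b+b^4=a^5\},
\qquad
(a,b)(a',b')=(a+a',\,b+b'+a^4a'),
\]
and $C_5$ acts by $(a,b)\mapsto(\zeta a,b)$, where $\zeta^5=1$.

For insoluble groups the exponent drops to $3$, and there are no exceptions.

\begin{thmB}
Let $G$ be an insoluble finite group with $\mci(G)=m$.
Then
\[
|G|\le 3m(3m+1)(3m+2).
\]
Equality holds if and only if $G\cong\SL_2(q)$ with $q\equiv 1\pmod 6$ and $5\nmid q$.
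\end{thmB}

Taking the groups of affine type into account, we obtain a statement about all finite groups.
It answers the question above in the affirmative.

\begin{thmC}
Let $G$ be a non-abelian finite group with $\mci(G)=m$, and let $p$ be the largest prime divisor of $|G|$.
Then one of the following holds:
\begin{enumerate}
\item $|G|\le 21m^4$.
\item $G$ is of affine type for $p$, and $|G|\le pm^3$.
\item $G$ is the direct product of a non-abelian group of order $pr$, where $r$ is a prime, and an abelian group of order $m$.
\end{enumerate}
In particular $|G|\le 21Em^4$, where $E$ is a product of at most two prime divisors of $|G|$.
The bounds in {\rm (i)} and {\rm (ii)} are attained, and two primes cannot be replaced by one.
\end{thmC}

Apart from \cite{FLTT}, the closest earlier work concerns the orders of centralizers.
The theorem of Brauer and Fowler \cite{BF} already bounds the order of a simple group in terms of $m$.
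Guralnick and Robinson \cite[Theorem 1]{GR} proved that $|G:F(G)|<|C_G(t)|^4$ for every involution $t$, so that $|G:F(G)|<16m^4$ if $G$ has a non-central involution.
They also showed that $|G|<|C_G(x)|^3$ for some non-central $x$; see \cite{Pal} for another proof, and \cite{Isa} for soluble groups.
This does not bound $|G|$ in terms of $m$, because the order of $x$ is not controlled.
We follow \cite[Section 5]{GR} in separating the cases $F(G)\ne Z(G)$ and $F(G)=Z(G)$, and in bounding the size of a conjugacy class by that of a normal subgroup containing it.
The first case includes all soluble groups, and rests on the bound for $p$-groups in \cite{FLTT}.
Only the second uses the classification of finite simple groups.

\vspace{7pt}

\noindent
\textit{Notation.\/}
Throughout, $G$ is a non-abelian finite group, $m=\mci(G)$ and $Z=Z(G)$.
A bar denotes images in $\ov G=G/Z$.
We write $o(x)$ for the order of $x$ and $x^G$ for its conjugacy class, and $F(G)$ is the Fitting subgroup.

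\section{The case of a non-central Fitting subgroup}

We first record some elementary facts.
Part (i) will often be used without reference.

\begin{lem}
\label{basic}
Let $x\in G\smallsetminus Z$.
\begin{enumerate}
\item
We have $|G|\le m\,o(x)\,|x^G|$, and $|B:B\cap\langle x\rangle|\le m$ for every $B\le C_G(x)$.
\item
If $\ov x$ has prime order $p$, then $\{[x,g]\mid \ov g\in C_{\ov G}(\ov x)\}$ is an elementary abelian $p$-subgroup of $Z$.
If $w(x)$ denotes its order, then
\[
|Z|\,|C_{\ov G}(\ov x)|\le m\,o(x)\,w(x).
\]
\item
The maximum defining $m$ is attained at an element of prime power order whose image in $\ov G$ has prime order.
\item
If $A$ is a finite abelian group, then $\mci(G\times A)=m|A|$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (iv) follow from the definition.
For (ii), the map $g\mapsto[x,g]$ is a homomorphism from the preimage of $C_{\ov G}(\ov x)$ to $Z$, its kernel is $C_G(x)$, and $[x,g]^p=[x^p,g]=1$.
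For (iii), the index $|C_G(g):\langle g\rangle|$ does not decrease when $g$ is replaced with one of its powers.
\end{proof}

We can now dispose of the groups for which $\ov G$ has non-trivial centre.

\begin{lem}
\label{second centre}
Suppose that $Z(\ov G)\ne 1$ and $G\not\cong Q_8$.
Then $|G|\le m^4$, with equality only if $m$ is a prime.
If $G$ is not nilpotent, then $|G|<m^3$.
\end{lem}

\begin{proof}
Choose a prime $p$ and a $p$-element $x$ such that $\ov x\in Z(\ov G)$ has order $p$.
By Lemma \ref{basic}(ii), $[x,G]\le O_p(Z)$.
If $\ov G$ is not a $p$-group, take a non-central $p'$-element $y$.
Then $[x,y]$ is both a $p$-element and a $p'$-element, so $y$ centralizes the $p$-group $B=\langle x\rangle O_p(Z)$, and $|B|\le m$.
Since $o(x)\le|B|$ and $|x^G|\le|O_p(Z)|<|B|$, we get $|G|<m^3$.

If $\ov G$ is a $p$-group, then $G=P\times A$, where $P$ is a non-abelian $p$-group and $A$ is an abelian $p'$-group.
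Write $\mci(P)=p^k$, so that $m=p^k|A|$.
If $P\cong Q_8$ then $m=|A|\ge 3$ and $|G|=8m<m^4$.
Otherwise $|P|\le p^{2k+2}$ by \cite[Theorem A]{FLTT}.
In particular $k\ge 1$, and
\[
|G|\le p^{2k+2}|A|\le p^{4k}|A|^4=m^4.
\]
Equality requires $k=1$ and $A=1$.
\end{proof}

Until Theorem \ref{fitting}, we assume that $F(G)\ne Z$ and $Z(\ov G)=1$.
Fix a prime $p$ with $O_p(G)\not\le Z$, and let $N$ be minimal among the non-central normal $p$-subgroups of $G$.
Put
\[
N_0=N\cap Z,\qquad V=N/N_0,\qquad C=C_G(V),\qquad H=G/C.
\]
Then $V$ is a chief factor of $G$, and $H$ is a non-trivial irreducible subgroup of $\GL(V)$.
We write $|V|=p^d$ and $|N'|=p^k$.
The inequality $2k\le d$ below is the known bound for semi-extraspecial groups \cite{Bei,Mac}; we include the short argument.

\begin{lem}
\label{N}
With this notation, the following hold:
\begin{enumerate}
\item
$N'$ is an elementary abelian subgroup of $N_0$.
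If $p$ is odd or $N$ is abelian then $\exp N=p$, and otherwise $\exp N=4$.
\item
For every non-zero $\lambda\in\Hom(N',\F_p)$, the rule $\beta_\lambda(xN_0,yN_0)=\lambda([x,y])$ defines a non-degenerate $H$-invariant alternating form on $V$.
If $k>0$ then $d$ is even and $2k\le d$.
\item
For every $x\in N\smallsetminus N_0$ we have $x^N=xN'$, and
\begin{gather}
\label{cent}
p^d\le p^{d-k}|N_0|=|C_N(x)|\le m\,o(x),
\\
\label{order}
|G|\le m\,o(x)\,(p^d-1)|N_0|<p^k\,m^2\,o(x)^2.
\end{gather}
\end{enumerate}
\end{lem}

\begin{proof}
(i) As $V$ is elementary abelian, $N'$ and $N^p$ are central, and $[x,y]^p=[x^p,y]=1$ for $x,y\in N$.
Since $Z(\ov G)=1$, we have $[N,G]\not\le Z$, and so $[N,G]=N$.
If $p$ is odd or $N$ is abelian, then $x\mapsto x^p$ is a homomorphism $N\to N_0$.
It is constant on the conjugacy classes of $G$, and therefore trivial on $[N,G]=N$.
If $p=2$, the same argument with $x\mapsto x^2N'$ gives $N^2\le N'$.

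(ii) The form $\beta_\lambda$ is non-zero, and its radical is $H$-invariant, hence trivial.
Thus $d$ is even if $k>0$.
The Pfaffian of $\beta_\lambda$ is a homogeneous polynomial of degree $d/2$ in the $k$ coordinates of $\lambda$, and it has no non-trivial zero over $\F_p$.
By the Chevalley--Warning theorem, $k\le d/2$.

(iii) By (ii), the subgroup $\{[x,y]\mid y\in N\}$ lies in no maximal subgroup of $N'$, so it equals $N'$.
This gives $x^N=xN'$ and (\ref{cent}).
Finally $x^G\subseteq N\smallsetminus N_0$, and $|N|=p^k|C_N(x)|\le p^km\,o(x)$, which gives (\ref{order}).
\end{proof}

If $p=2$ then $2^{2k}\le 2^d\le 4m$ by (\ref{cent}), and so (\ref{order}) yields
\begin{equation}
\label{even}
|G|<32\,m^{5/2}\qquad(p=2).
\end{equation}
There are two further situations in which we obtain a cubic bound.

\begin{lem}
\label{cubic}
\begin{enumerate}
\item If $C/Z$ is not a $p$-group, then $|G|<m^3$.
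\item If $p$ is odd, $d\ge 2$ and $H$ contains the scalar $-1$, then $|G|\le 2m^3$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $x\in N\smallsetminus N_0$.

(i) There is a non-central $p'$-element in $C$.
It centralizes $V$ and $N_0$, hence also $N$.
Thus $|N|\le m$, and $|G|\le m\,o(x)|x^G|<m^3$.

(ii) By (i) we may assume that $C/Z$ is a $p$-group.
Let $t$ be a $2$-element of $G$ acting as $-1$ on $V$.
Then $\ov t$ is an involution, and it generates a Sylow $2$-subgroup of the normal subgroup $\ov C\langle\ov t\rangle$ of $\ov G$.
The Frattini argument gives $\ov G=\ov C\,C_{\ov G}(\ov t)$, so that $|C_{\ov G}(\ov t)|\ge|H|$.

Put $Y=O_2(Z)$ and $e=\min\{2,|Y|\}$.
Then $o(t)w(t)\le 2\exp(Y)\,|\Omega_1(Y)|\le 2e|Y|$.
By Lemma \ref{basic}(ii),
\[
|x^G|\le|N_0|\,|H|\le|Z:Y|\,|H|\le 2em.
\]
On the other hand, $x$ has order $p$ and centralizes $C_N(x)\times Y$, so $m\ge p^{d-1}|Y|\ge ep$.
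Hence $|G|\le mp\cdot 2em\le 2m^3$.
\end{proof}

We need one remark on $2$-groups, which will be used again in Section 3.

\begin{lem}
\label{squares}
Let $A$ be a finite $2$-group, and let $M\le Z(A)$ be such that $A/M$ is elementary abelian of order at least $8$.
Define $\sigma\colon A/M\to M/M^2$ by $\sigma(aM)=a^2M^2$.
Then, in additive notation, $\sum_{v\in A/M}\sigma(v)=0$.
\end{lem}

\begin{proof}
We have $(ab)^2=a^2b^2[b,a]$, and the commutator map is bilinear.
So every coordinate of $\sigma$ is a polynomial of degree at most $2$ over $\F_2$, in at least three variables.
Each monomial omits some variable, and therefore has sum $0$.
\end{proof}

We now come to the main result of this section.

\begin{thm}
\label{fitting}
Suppose that $F(G)\ne Z$ and $|G|\ge m^4$.
Then one of the following holds:
\begin{enumerate}
\item $m$ is a prime and $|G|=m^4$.
\item $G$ is of affine type for a prime $p>m$.
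\item $G$ is isomorphic to $Q_8$, $\SL_2(3)$, $\GL_2(3)$, $\TL_2(3)$ or $U$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{second centre} we may assume that $Z(\ov G)=1$, and use the notation above.
We let $x$ denote an arbitrary element of $N\smallsetminus N_0$.

Assume first that $N$ is abelian.
Then $m^4\le|G|<p^2m^2$ by (\ref{order}), so $p>m$.
By (\ref{cent}) we get $|N|=p$.
Since $|C_G(N):N|\le m<p$ and $G/C_G(N)$ is cyclic of order dividing $p-1$, the subgroup $N$ is a Sylow subgroup of $G$, and has a complement $K$.
A non-central element of $C_K(N)$ would give $p\le m$.
Hence $C_K(N)\le Z$.
As $K/C_K(N)$ is cyclic, $K$ is abelian and (ii) holds.

Next, suppose that $N$ is non-abelian and $p$ is odd.
By (\ref{cent}), $m\ge p^{d-1}\ge p$ and $m\ge|N_0|$.
If $d\ge 4$ then $k+2\le d/2+2\le 2(d-1)$, and (\ref{order}) gives $|G|<p^{k+2}m^2\le m^4$.
Thus $d=2$, and $H\le\SL_2(p)$ by Lemma \ref{N}(ii).
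If $|H|$ is even then $-1\in H$, and $|G|\le 2m^3<m^4$ by Lemma \ref{cubic}.
If $|H|$ is odd then, since $H$ is irreducible, Dickson's list of subgroups \cite[II.8.27]{Hup} shows that $|H|$ divides $(p+1)/2$.
Then
\[
|G|\le mp\,|N_0|\,|H|<p^2m^2\le m^4.
\]
So this case does not occur.

There remains the case where $N$ is non-abelian and $p=2$.
A non-trivial irreducible group in characteristic $2$ is not a $2$-group, so $G$ has a non-central element of odd order.
Hence $2\le|N_0|\le m$, and (\ref{order}) gives
\begin{equation}
\label{small}
m^4\le|G|\le 4(2^d-1)m^2.
\end{equation}
If $d\ge 6$ then $m\ge 16$ by (\ref{cent}), and (\ref{even}) gives $|G|<m^4$.
Thus $d=2$ or $4$.

Suppose that $d=2$.
Then $m\le 3$ by (\ref{small}), so $|N_0|=2$ and $|N|=8$.
Some $3$-element $y$ acts non-trivially on $V$, and therefore $N\cong Q_8$.
Now $|G|\le 6|C_G(x)|\le 24m$ forces $m=2$.
Since $C_G(N)\cap\langle x\rangle=N_0$, we have $|C_G(N):N_0|\le 2$.
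It follows that $y$ centralizes the $2$-group $C_G(N)$, whence $|C_G(N)|\le m$ and $C_G(N)=N_0$.
Thus $G/N_0$ embeds in $\Aut Q_8\cong S_4$, with image $A_4$ or $S_4$.
The double covers of these groups in which the normal four-group lifts to $Q_8$ are $\SL_2(3)$, $\GL_2(3)$ and $\TL_2(3)$.

Finally, suppose that $d=4$.
Then $m\le 7$ by (\ref{small}).
By (\ref{cent}), $|C_N(x)|$ is a multiple of $16$, while $|C_G(x)|\le 7\,o(x)\le 28$.
Consequently $C_G(x)=C_N(x)$ has order $16$, $o(x)=4$ and $N_0=N'$.
Since $x^N=xN_0$, the stabilizer of $xN_0$ in $G$ is $C_G(x)N=N$.
So $G/N$ acts semiregularly on the $15$ non-zero vectors of $V$.
By irreducibility, $G=N\rtimes\langle h\rangle$ with $o(h)=5$ or $15$.
If $o(h)=15$ then the non-central element $h^5$ centralizes $N_0\times\langle h\rangle$, and $m\ge 10$.
Hence $o(h)=5$.

Identify $V$ with $\F_{16}$ so that $h$ acts as multiplication by a fifth root of unity, and write $N_0$ additively.
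The map $\sigma\colon V\to N_0$ induced by squaring is constant on the orbits of $\langle h\rangle$, which are the fibres of the norm $v\mapsto v^5\in\F_4$.
So $\sigma(v)=\phi(v^5)$ for a map $\phi\colon\F_4\to N_0$, and $\phi$ vanishes only at $0$ because $o(x)=4$.
By Lemma \ref{squares}, the values of $\phi$ at the three non-zero elements of $\F_4$ have sum $0$, which says that $\phi$ is additive.
As $|N_0|=2^k\le 4$, it is an isomorphism.

In the group $R$ of the introduction we have $(a,b)^2=(0,a^5)$.
A central extension of one elementary abelian $2$-group by another is determined, up to equivalence, by its squaring map.
So we may identify $N$ with $R$ in such a way that $h$ and an automorphism $(a,b)\mapsto(\zeta a,b)$ induce the same maps on $V$ and on $N_0$.
The automorphisms of $N$ that are trivial on $V$ and $N_0$ form a normal $2$-subgroup of $\Aut N$.
By Sylow's theorem, our two automorphisms of order $5$ generate conjugate subgroups, and $G\cong U$.
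\end{proof}

The same tools give the part of Theorem B that belongs to this section.

\begin{pro}
\label{insoluble}
If $G$ is insoluble and $F(G)\ne Z$, then $|G|<27m^3$.
\end{pro}

\begin{proof}
By Lemmas \ref{second centre} and \ref{cubic}(i), we may assume that $Z(\ov G)=1$ and that $C/Z$ is a $p$-group.
Then $H$ is insoluble, and $d\ge 2$.
If $p=2$ then (\ref{even}) and $|G|\ge 60$ give $m\ge 2$, and so $|G|<32m^{5/2}<27m^3$.

Let $p$ be odd.
If $d-k\ge 3$ then $m\ge p^{d-1}\ge p^{k+2}$, and $|G|<m^3$ by (\ref{order}).
Otherwise, by Lemma \ref{N}(ii), either $d=2$ or $(d,k)=(4,2)$.
In view of Lemma \ref{cubic}(ii), it suffices to show that $-1\in H$.
We use that insoluble groups have even order \cite{FT}.
If $d=2$ then $H\cap\SL_2(p)$ contains an involution, which is $-1$.
If $(d,k)=(4,2)$, let $\tau$ be an involution in $H$, and suppose that $\tau\ne-1$.
Its eigenspaces $V_+$ and $V_-$ are non-zero, and are orthogonal with respect to every $\beta_\lambda$.
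So $\beta_\lambda$ is non-degenerate on $V_+$ for $\lambda\ne 0$, and $\dim V_+=2$.
But then $\lambda\mapsto\beta_\lambda|_{V_+}$ is an injective linear map from a space of dimension $2$ to a space of dimension $1$, a contradiction.
\end{proof}

\section{The case of a central Fitting subgroup}

In this section we assume that $F(G)=Z$.
The generalized Fitting subgroup contains its centralizer, so $G$ has at least one component, and the centralizer of the product of the components is $Z$.
Every component $L$ satisfies $Z(L)=L\cap Z$.

\begin{lem}
\label{several}
If $G$ has $n\ge 2$ components, then $|G|\le 2m^3$ and $m\ge 60$.
\end{lem}

\begin{proof}
Choose a component $L$ for which $s=|L:Z(L)|$ is least, and put $z=|Z(L)|$.
At least two primes divide $s$, so there is a prime $p$ dividing $s$ such that the $p$-part $z_p$ of $z$ satisfies $z_p^2\le z$.
Let $x\in L$ be a $p$-element with $\ov x$ of order $p$.
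Then $o(x)\le sz_p$.
Also $|x^G|\le nsz_p$, since $L$ has at most $n$ conjugates and contains at most $sz_p$ elements of $p$-power order.

The product $B$ of $Z(L)$ and the other components centralizes $x$.
We have $|B|\ge zs^{n-1}$, and $B\cap\langle x\rangle$ is a $p$-subgroup of $Z(L)$.
Hence $m\ge s^{n-1}z/z_p\ge s^{n-1}z_p\ge 60$, and
\[
|G|\le m\,n\,s^2z_p^2\le 2m\,(s^{n-1}z_p)^2\le 2m^3.
\qedhere
\]
\end{proof}

From now on $G$ has a single component $L$.
Then $\ov G$ is almost simple, with socle $S=\ov L$.
Put $b=|G|/|S|$, which is a multiple of $|Z(L)|$.
If $x\in L$ and $\ov x$ has prime order $p$, then $w(x)\le|\Omega_1(O_p(Z(L)))|$.
If moreover the $S$-class of $\ov x$ is invariant under $\ov G$, then Lemma \ref{basic}(ii) reads
\begin{equation}
\label{invariant}
m\ge\frac{b\,|C_S(\ov x)|}{o(x)\,w(x)}.
\end{equation}

We need the following known results.
Other standard data on individual simple groups are taken from \cite{Atlas}.

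\begin{thm}
\label{quoted}
\begin{enumerate}
\item
{\rm \cite[Theorem 4.1]{GR}}
If $X$ is a finite almost simple group, then $|X|<|C_X(t)|^3$ for every involution $t\in X$.
\item
{\rm \cite{GW}}
A non-abelian finite simple group whose Sylow $2$-subgroups are dihedral (possibly of order $4$) is isomorphic to $A_7$ or to some $\PSL_2(q)$.
\item
{\rm \cite[Section 6.1]{GLS}}
The Schur multiplier of a non-abelian finite simple group has cyclic Sylow $2$-subgroup, with these exceptions: it has Sylow $2$-subgroup $C_4\times C_4$ for $\PSL_3(4)$, and $C_2\times C_2$ for $\Sz(8)$, $\PSU_6(2)$, $\Omega_8^+(2)$, ${}^2E_6(2)$, and $\mathrm{P}\Omega_{2l}^+(q)$ with $q$ odd and $l\ge 4$ even.
In the last case the multiplier has order $4$.
\end{enumerate}
\end{thm}

\begin{pro}
\label{generic}
If $S$ is isomorphic neither to $A_7$ nor to any $\PSL_2(q)$, then $|G|<16m^3$ and $m\ge 16$.
\end{pro}

\begin{proof}
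Put $M=O_2(Z(L))$, and assume first that $M$ is cyclic.
If all involutions of $L$ are central, then $L$ has only one.
Since $L$ is perfect, its Sylow $2$-subgroups are then generalized quaternion, and those of $S$ are dihedral, contrary to Theorem \ref{quoted}(ii).
So $L$ has a non-central involution $u$, and $w(u)\le\min\{2,|Z|\}$.
Put $c=|C_{\ov G}(\ov u)|$.
Lemma \ref{basic}(ii) gives $|Z|c\le 4m$ and $c\le 2m$.
By Theorem \ref{quoted}(i),
\[
|G|<|Z|c^3\le 16m^3.
\]
If $m\le 15$ then $c\le 30$ and $|S|<27000$.
The candidates for $S$ are $\PSL_3(3)$, $\PSU_3(3)$, $M_{11}$, $A_8$, $\PSL_3(4)$ and $\PSU_4(2)$.
In each of them every involution has a centralizer of order at least $48$, a contradiction.

Now assume that $M$ is not cyclic.
Then $|Z|\ge 4$, and $S$ is listed in Theorem \ref{quoted}(iii).
We distinguish three cases.

Let $S=\mathrm{P}\Omega_{2l}^+(q)$, where $q=p^f$ is odd.
A Sylow $p$-subgroup $X$ of $L$ has order $q^{l^2-l}$ and meets $Z$ trivially.
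An element of order $p$ in $Z(X)$ centralizes $X\times Z$, so $m\ge|Z|\,q^{l^2-l-1}>16$.
We have $|S|<q^{2l^2-l}/4$ and $|\Out S|\le 24f<4q^2$.
Since $2l^2-l+2\le 3(l^2-l-1)$ for $l\ge 4$, it follows that $|G|<|Z|\,q^{2l^2-l+2}\le m^3$.

Let $S=\PSU_6(2)$, $\Omega_8^+(2)$ or ${}^2E_6(2)$.
The order $s_2$ of a Sylow $2$-subgroup of $S$ is $2^{15}$, $2^{12}$ or $2^{36}$, and $|S|$ is less than $2^{34}$, $2^{28}$ or $2^{78}$, respectively.
Thus $|S|<s_2^3/256$, and in each case $|\Out S|=6$.
Choose a $2$-element $u\in L$ such that $\ov u$ is an involution in the centre of a Sylow $2$-subgroup of $S$.
Then $o(u)w(u)\le 16$, so $|Z|s_2\le 16m$ and $m\ge s_2/4>16$.
Hence
\[
|G|<6|Z|s_2^3/256\le 6\cdot 16m\cdot(4m)^2/256=6m^3.
\]

Let $S=\PSL_3(4)$ or $\Sz(8)$.
These groups have order at most $29120$, they contain an elementary abelian subgroup of order $8$, and they have a single class of involutions, with centralizers of order $64$.
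Let $u\in L$ be a $2$-element such that $\ov u$ is an involution.
Since there is only one class, the coset $\delta=u^2M^2\in M/M^2$ does not depend on $u$.
Applying Lemma \ref{squares} to a subgroup of order $8$ as above, we get $7\delta=0$.
Thus $u^2\in M^2$, and after multiplying $u$ by an element of $M$ we have $o(u)=2$.
As $w(u)\le 4$, inequality (\ref{invariant}) gives $m\ge 8b\ge 32$.
Therefore $|G|\le 29120\,b\le 3640\,m<4m^3$.
\end{proof}

\begin{lem}
\label{A7}
If $S\cong A_7$, then $|G|<3m^3$ and $m\ge 12$.
\end{lem}

\begin{proof}
Here $|Z(L)|$ divides $6$.
The involutions of $A_7$ and the $3$-cycles form two classes invariant under $\Aut A_7$, with centralizers of orders $24$ and $36$.
Apply (\ref{invariant}) to an involution if $|Z(L)|$ is odd, and to an element of order $3$ lying over a $3$-cycle if $|Z(L)|=2$.
In both cases $m\ge 12b$, so $|G|=2520\,b\le 210\,m<3m^3$.
If $|Z(L)|=6$, a $2$-element $u$ lying over an involution has $o(u)w(u)\le 8$.
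Then $m\ge 3b\ge 18$, and $|G|\le 840\,m<3m^3$.
\end{proof}

All the insoluble exceptions arise in the remaining case.
Since $\PSL_2(4)\cong\PSL_2(5)$, we may take $q\ge 5$.

\begin{pro}
\label{L2}
Suppose that $S\cong\PSL_2(q)$, where $q\ge 5$.
\begin{enumerate}
\item
We have $|G|\le 3m(3m+1)(3m+2)$, with equality only if $G\cong\SL_2(q)$, $q$ is odd and $q=3m+1$.
\item
If $|G|\ge m^4$, then $G$ is one of the insoluble groups in Table \ref{table}.
\end{enumerate}
\end{pro}

\begin{proof}
The group $S$ has one class of involutions.
The order $c$ of their centralizer is $q$ if $q$ is even, and otherwise it is whichever of $q\pm 1$ is divisible by $4$.
In all cases $|S|<c^3$.
The Schur multiplier of $S$ has order $\gcd(2,q-1)$, except that it has order $6$ for $q=9$.
So either $|Z(L)|$ is odd, or $L\cong 6.A_6$, or $L\cong\SL_2(q)$ with $q$ odd.

If $|Z(L)|$ is odd, then (\ref{invariant}) gives $m\ge bc/2$, and so $|G|=b|S|<8m^3$.
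If $|G|\ge m^4$ then $b^3c^4\le 16|S|$.
This forces $c<16$, so $q\le 13$.
For $q=5,7,8,9,11,13$ the integer part of $16|S|/c^4$ is $3,0,1,1,0,0$.
Hence $b=1$, and $G$ is $A_5$, $\PSL_2(8)$ or $A_6$.

If $L\cong 6.A_6$, then $c=8$, and $o(u)w(u)\le 8$ for a $2$-element $u$ lying over an involution.
By (\ref{invariant}), $m\ge b\ge 6$, and so $|G|=360\,b\le 10m^3$.
If $|G|\ge m^4$ then $b^3\le 360$.
As $6$ divides $b$, we get $b=6$ and $G=L$.

Now let $L\cong\SL_2(q)$ with $q$ odd, and put $j=|G:L|$, so that $|G|=j(q^3-q)$.
Let $x\in L$ be of order $3$.
If $3$ divides $q$, then $|C_L(x)|=2q$ and $L$ has $q^2-1$ elements of order $3$.
Thus $2q\le 3m$ and
\[
|G|\le 3m(q^2-1)<27m^3/4.
\]
If $|G|\ge m^4$, it follows that $m=6$ and $q=9$.
Then $1296\le 720j\le 1440$, and $j=2$.

If $3$ does not divide $q$, choose $\epsilon=\pm 1$ with $q\equiv\epsilon\pmod 3$.
The elements of order $3$ in $L$ form a single class, and $|C_L(x)|=q-\epsilon$.
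Therefore
\begin{equation}
\label{three}
j(q-\epsilon)=|C_G(x)|\le 3m.
\end{equation}
In particular $q\le 3m+1$, and
\[
|G|=j(q-\epsilon)\,q\,(q+\epsilon)\le 3m(3m+1)(3m+2).
\]
Equality requires $q=3m+1$, and then $j=1$.
This completes the proof of (i).
If $|G|\ge m^4$, then (\ref{three}) gives
\begin{equation}
\label{range}
j^3(q-\epsilon)^3\le 81\,q(q+\epsilon).
\end{equation}
For prime powers $q\ge 5$ coprime to $6$, the solutions of (\ref{range}) are $j=1$ with $q\le 79$, and $j=2$ with $q=7$ or $13$.
The groups with $j=1$ appear in Table \ref{table}.

It remains to identify $G$ when $|G|\ge m^4$, $j=2$ and $q\in\{7,9,13\}$.
Put $a=|\ov G:S|$, so that $a|Z|=4$.
Then $\ov G$ is $\PSL_2(q)$, $\PGL_2(q)$, $S_6$ or $M_{10}$, and every involution of $\ov G$ has a centralizer of order at least $a(q-1)$.
If $t$ is a non-central involution of $G$, then $w(t)\le 2$ because $G'=L$.
Lemma \ref{basic}(ii) then gives $m\ge q-1$, which is impossible since $(q-1)^4>2(q^3-q)$.
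So all involutions of $G$ are central.

If $a=1$ then $G=LZ$ and $|Z|=4$.
The group $Z$ is not cyclic, for otherwise the product of a generator with an element of order $4$ of $L$ would be a non-central involution.
Hence $G\cong\SL_2(q)\times C_2$.
Here $q\ne 9$, since in that case $|C_G(x)|=36$, whereas $m=6$.
If $a=2$ then $G$ has only one involution, so the Sylow $2$-subgroups of $\ov G$ are dihedral.
This excludes $S_6$ and $M_{10}$.
Thus $\ov G\cong\PGL_2(q)$ and $G\cong\TL_2(q)$.
\end{proof}

\section{The general case}

Before putting the two cases together, we compute $\mci(G)$ for the exceptional and extremal groups.
By Lemma \ref{basic}(iii), only elements of prime power order whose image in $\ov G$ has prime order need to be considered.

\begin{exa}
\label{linear}
Let $q$ be a power of an odd prime $p$, and let $G$ be $\SL_2(q)$ or $\TL_2(q)$, with $j=1$ or $2$ respectively.
The relevant elements have order $4$ or an odd prime.
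Those of order $p$ have centralizers of order $2q$, and the others have cyclic centralizers of order $j(q\pm 1)$.
It follows that $\mci(\SL_2(3))=2$, and that $\mci(\TL_2(q))=2,4,6,8$ for $q=3,7,9,13$.
For $p\ge 5$ and $q\equiv\epsilon\pmod 3$, where $\epsilon=\pm1$, we get
\[
\mci(\SL_2(q))=\max\{(q-\epsilon)/3,\ 2q/p\}.
\]
This equals $(q-\epsilon)/3$, except when $q=5^f$ with $f\ge 2$, in which case it is $2q/5>(q-\epsilon)/3$.
The values for $\SL_2(q)\times C_2$ follow from Lemma \ref{basic}(iv).
\end{exa}

\begin{exa}
\label{others}
In $U$, the non-central $2$-elements have order $4$ and centralizers of order $16$, and the elements of order $5$ have centralizers of order $20$.
So $\mci(U)=4$.
In $6.A_6$ the relevant elements have orders $4$, $3$, $5$, and their centralizers have orders $24$, $18$, $30$.
So $\mci(6.A_6)=6$.
In $\GL_2(3)$ they have orders $2$, $4$, $3$, with centralizers of orders $4$, $8$, $6$, so the index is $2$.
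For $A_5$, $A_6$ and $\PSL_2(8)$ the maximum is attained at an involution, and is $2$, $4$ and $4$.
Finally, $\mci(Q_8)=1$.
\end{exa}

\begin{proof}[Proof of Theorem A]
Suppose that $|G|\ge m^4$.
If $F(G)\ne Z$, we apply Theorem \ref{fitting}.
If $F(G)=Z$, then Lemmas \ref{several} and \ref{A7} and Proposition \ref{generic} show that Proposition \ref{L2}(ii) applies.
So either $m$ is a prime and $|G|=m^4$, or $G$ is of affine type for a prime $p>m$, or $G$ is in Table \ref{table}.
In the second case $|G|\ne m^4$, because $p$ divides $|G|$.

The values in the table were computed in Examples \ref{linear} and \ref{others}, and they give $|G|>m^4$ in every row.
(For the last row, this is the strict form of (\ref{range}) with $j=1$.)
Lastly, for every prime $p$ the group
\[
\langle a,b\mid a^{p^2}=b^{p^2}=1,\ a^b=a^{1+p}\rangle
\]
has order $p^4$ and maximum centralizer index $p$, by \cite[Example 2.5]{FLTT}.
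\end{proof}

\begin{proof}[Proof of Theorem B]
Propositions \ref{insoluble} and \ref{generic} and Lemmas \ref{several} and \ref{A7} give $|G|<27m^3$ in all cases not covered by Proposition \ref{L2}(i).
So the bound holds, and it is attained exactly by the groups $\SL_2(q)$ with $q$ odd and $\mci(\SL_2(q))=(q-1)/3$.
By Example \ref{linear}, this means that $q\equiv 1\pmod 6$ and $5\nmid q$.
\end{proof}

We turn to the groups of affine type.

\begin{exa}
\label{affine}
Let $G=P\rtimes K$ be of affine type for $p$.
Then $Z=C_K(P)$, and $K/Z$ is cyclic of order dividing $p-1$.
A non-central element of $PZ$ has centralizer $PZ$ and order divisible by $p$.
Every element outside $PZ$ is conjugate to some $y\in K\smallsetminus Z$, and $C_G(y)=K$.
Hence
\begin{equation}
\label{mci affine}
m=\max\Big\{\,|Z|,\ \max_{y\in K\smallsetminus Z}|K:\langle y\rangle|\,\Big\}.
\end{equation}
For fixed $K$ and $Z$, Dirichlet's theorem provides infinitely many admissible primes $p$.
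So this family cannot be omitted from Theorem A.
\end{exa}

\begin{proof}[Proof of Theorem C]
For $m\ge 2$ we have $3m(3m+1)(3m+2)\le 21m^4$.
Together with Theorem B and the first rows of Table \ref{table}, this shows that all groups in the table satisfy (i).
By Theorem A, we may thus assume that $G=P\rtimes K$ is of affine type with $|P|>m$.
Since $|Z|\le m$ and $|K:Z|<|P|$, we have $|P|=p$.

Let $r$ be a prime divisor of $|K:Z|$, and let $y\in K\smallsetminus Z$ be an $r$-element with $y^r\in Z$.
If $r$ can be chosen with $r\le m$, then
\[
|K|\le m\,o(y)\le mr|Z|\le m^3,
\]
and (ii) holds.
Otherwise all prime divisors of $|K:Z|$ exceed $m$.
Then $r$ does not divide $|Z|$, and $o(y)=r$.
The index $|K:\langle y\rangle Z|$ divides $|K:Z|$ and is at most $m$, so it is $1$.
Thus $G=P\langle y\rangle\times Z$, and $|Z|=m$ by (\ref{mci affine}).
This is (iii).

Equality holds in (i) for $\SL_2(7)$.
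For (ii), let $r$ be a prime, let $p\equiv 1\pmod{r^2}$, and let $K\cong C_{r^3}$ act on $P$ with kernel of order $r$.
Then $m=r$ by (\ref{mci affine}), and $|G|=pm^3$.
Finally, the non-abelian groups of order $pr$ have $m=1$, and both primes can be arbitrarily large.
So one prime does not suffice.
\end{proof}

\begin{rmk}
In cases (ii) and (iii) of the proof, $|G|=p\,|K:Z|\,|Z|\le p(p-1)m$.
Hence every non-abelian finite group with largest prime divisor $p$ satisfies
\[
|G|\le\max\{21m^4,\ p(p-1)m\}.
\]
\end{rmk}

The groups attaining the bound of Theorem A are nilpotent, so one may wonder whether a cubic bound as in Theorem B holds for all non-nilpotent groups that are not of affine type.
It does not.
Let $p$ be an odd prime and let $r$ be an odd prime divisor of $p+1$.
An element $h\in\SL_2(p)$ of order $r$ acts on the extraspecial group $P$ of order $p^3$ and exponent $p$, trivially on $Z(P)$ and without non-trivial fixed points on $P/Z(P)$.
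In $G=P\rtimes\langle h\rangle$, the non-central elements of orders $p$ and $r$ have centralizers of orders $p^2$ and $pr$.
Thus $m=p$ and $|G|=rm^3$, where $r$ can be arbitrarily large by Dirichlet's theorem.

\end{document}
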